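\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\nn}[1]{\left\| #1\right\|_{[n]}}
\allowdisplaybreaks

\title{The full range of moderate deviations for the WASEP}
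\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stationary simple exclusion process on $\Z^d$ with asymmetry of order $n^{-\beta}$, under diffusive scaling. For every $d\ge1$, every $\beta\ge0$ and every scale $n^{d/2}\ll a_n\ll n^d$, we determine whether the density fluctuation fields satisfy a sample path moderate deviation principle. The principle holds with a Gaussian rate function if $a_n\ll n^{d+\beta-1}$. It holds with the rate function of a forced viscous Burgers equation if $a_n/n^{d+\beta-1}$ has a positive finite limit. It fails, whatever the rate function, if $a_n\gg n^{d+\beta-1}$. We deduce the corresponding results for additive functionals in one dimension.
\end{abstract}

\maketitle

\section{Introduction}

In the simple exclusion process, particles move on a lattice as random walks whose jumps onto occupied sites are cancelled. The macroscopic density is well understood at the level of the law of large numbers, of fluctuations and of large deviations, see \cite{KL,KOV}. Less is known at the scales between the last two. A moderate deviation principle (MDP) for the density was first obtained by Gao and Quastel \cite{GQ}, for the symmetric process.

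Zhao \cite{Zhao} extended it to the weakly asymmetric simple exclusion process (WASEP) on $\Z^d$, with asymmetry $\alpha n^{-\beta}$, time accelerated by $n^2$, and fluctuation fields normalized by $a_n$. That theorem assumes
\begin{equation}\label{old}
n^{d/2}\sqrt{\log n}\ll a_n\ll n^d\wedge n^{d+\beta-1},\qquad
a_n\gg\begin{cases} n^{1-\beta/2},& d=1,\\ n^{2-\beta}(\log n)^{c}\ \text{for some }c>1,& d=2,\\ n^{d-\beta},& d\ge3.\end{cases}
\end{equation}
This forces $\beta>2/3$ if $d=1$ and $\beta>1/2$ if $d\ge2$. Xue and Zhao \cite{XZ} later considered all $\beta$ in one dimension. They keep the logarithmic restriction, and for $\beta<1$ they work on the shorter time scale $n^{1+\beta}$, on which the field is merely transported.

The purpose of this article is to treat the whole range $n^{d/2}\ll a_n\ll n^d$ under diffusive scaling. The answer depends only on the limit $\lambda$ of $\lambda_n=\alpha a_n/n^{d+\beta-1}$, see Theorem \ref{thm:main}. If $\lambda=0$, the MDP of \cite{Zhao} holds with no further assumption. This reaches every $\beta>1/2$ in one dimension, that is, up to the value at which the fluctuations stop being Gaussian \cite{BG,GJ14}, and every $\beta>0$ in higher dimensions. If $0<\lambda<\infty$, the MDP holds with a non-quadratic rate function, associated with the viscous Burgers equation. If $\lambda=\infty$, there is no sample path MDP. Theorem \ref{thm:asep} gives the same trichotomy for a fixed asymmetry, $\beta=0$. There the first two cases occur only for $d\ge3$, and the diffusion matrix is renormalized.

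The law of large numbers behind the case $0<\lambda<\infty$ is the incompressible limit, studied by Esposito, Marra and Yau \cite{EMY} for a fixed asymmetry and by Jara, Landim and Tsunoda \cite{JLT} for a weak one. Equilibrium fluctuations for $\beta=0$ and $d\ge3$ are due to Chang, Landim and Olla \cite{CLO}. Quastel and Yau \cite{QY} studied large deviations in the incompressible limit of a three-dimensional lattice gas. Our limiting equation is scalar, so it has a uniqueness property in the energy class. This yields the lower bound at every path in every dimension; see \cite{FG} for a similar use of uniqueness.

The main step of the proof is an exponential form of the second order Boltzmann--Gibbs principle of Gon\c calves and Jara \cite{GJ14}, see Proposition \ref{pro:BG}. As in \cite{Zhao}, we use a flow to replace an occupation variable by a spatial average. Following Jara and Menezes \cite{JM}, we collect all the contributions to a given bond before integrating by parts. The error is then the squared norm of a linear image of a sub-Gaussian vector, and it can be controlled for averages over macroscopic boxes. Chaining in time removes the logarithm in \eqref{old}. We pass from these estimates to the MDP through the entropy formulation of large deviations \cite{DE,Mar}. For $\beta=0$ we also use the fluctuation--dissipation theorem of Landim and Yau \cite{LY}.

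As an application, we consider additive functionals in one dimension. Their scaling limits were found in \cite{GJ13}. A sample path MDP was proved in \cite{Zhao} under \eqref{old}, when $\beta>1$ or the density is $1/2$. Theorem \ref{thm:add} covers all $\beta>0$, all densities and all $\sqrt n\ll a_n\ll n$.

Section \ref{sec:model} contains the model and the results. The upper and lower bounds of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and its last case in Section \ref{sec:super}. Section \ref{sec:asep} deals with a fixed asymmetry, and Section \ref{sec:add} with additive functionals.

\section{Model and results}\label{sec:model}

Fix $\alpha,\beta\ge0$ and put $\gamma_n=\alpha n^{-\beta}$. Let $e_1,\dots,e_d$ be the canonical basis of $\R^d$. For $\eta\in\{0,1\}^{\Z^d}$, write $\nabla_{x,i}f(\eta)=f(\eta^{x,x+e_i})-f(\eta)$, where $\eta^{x,y}$ is $\eta$ with $\eta_x$ and $\eta_y$ exchanged. The generator acts on local functions as
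\[
L_nf=n^2\sum_{x\in\Z^d}\sum_{i=1}^d r_{x,i}\nabla_{x,i}f,\qquad r_{x,i}(\eta)=\frac1{2d}+\frac{\gamma_n}{d}\,\eta_x(1-\eta_{x+e_i}).
\]
Fix $\rho\in(0,1)$ and $T>0$, and put $\chi=\rho(1-\rho)$ and $\bar\eta_x=\eta_x-\rho$. The Bernoulli product measure $\nu_\rho$ is invariant. We denote by $\P=\P^n_\rho$ the law of the process $\{\eta(t):0\le t\le T\}$ started from $\nu_\rho$, and by $\E$ the expectation.

\subsection{Density fluctuation fields}
Let $m=(1,\dots,1)$ and $v_n=(1-2\rho)n^2\gamma_n/d$. For $H$ in the Schwartz space $\mc S=\mc S(\R^d)$, set
\[
\ip{\mu^n_t}{H}=\frac1{a_n}\sum_{x}\bar\eta_x(t)H(u_x(t)),\qquad u_x(t)=\frac{x-v_ntm}{n}.
\]
The size of the density perturbation, the decay rate and the strength of the nonlinearity are
\[
\eps_n=\frac{a_n}{n^d},\qquad b_n=\frac{a_n^2}{n^d},\qquad \lambda_n=n\gamma_n\eps_n=\frac{\alpha a_n}{n^{d+\beta-1}}.
\]

\begin{assumption}\label{ass}
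We have $n^{d/2}\ll a_n\ll n^d$, and $\lambda_n$ converges to some $\lambda\in[0,\infty]$.
\end{assumption}

The second condition is not restrictive, since all our statements and proofs apply along subsequences.

Let $D$ be a symmetric positive definite matrix and $\mc A=\nabla\cdot D\nabla$. For $\xi=(\phi,H)$ in $\Xi:=\mc S\times\mc C^1([0,T],\mc S)$ and $\mu$ in the Skorokhod space $\mc D([0,T],\mc S')$, define
\begin{align*}
[\xi,\xi]&=\chi\int\phi^2\,du+2\chi\int_0^T\!\!\int\nabla H\cdot D\nabla H\,du\,ds,\\
l(\mu,\xi)&=\ip{\mu_0}{\phi}+\ip{\mu_T}{H_T}-\ip{\mu_0}{H_0}-\int_0^T\ip{\mu_s}{(\partial_s+\mc A)H_s}\,ds,\\
F(\mu,\xi)&=l(\mu,\xi)+\frac\lambda d\int_0^T\!\!\int\mu_s(u)^2\,m\cdot\nabla H_s(u)\,du\,ds,\\
\mc Q^\lambda(\mu)&=\sup_{\xi\in\Xi}\big\{F(\mu,\xi)-\tfrac12[\xi,\xi]\big\}.
\end{align*}
If $\lambda=0$, then $F=l$ and $\mu$ is arbitrary. If $0<\lambda<\infty$, the last two formulas are used for $\mu$ in the energy space $\mc W:=L^2([0,T],H^1(\R^d))$, and $\mc Q^\lambda=+\infty$ outside $\mc W$. By the Banach--Steinhaus theorem, $F(\mu,\cdot)$ is continuous on $\Xi$, so the supremum may be restricted to any dense subset. In particular, for $D=I/(2d)$, the function $\mc Q^0$ is the rate function $\mc Q$ of \cite{Zhao}. In general, $\mc Q^\lambda$ assigns the cost $\frac12[\xi,\xi]$ to the weak solution of
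\[
\partial_t\mu=\mc A\mu+\frac\lambda d\,m\cdot\nabla(\mu^2)-2\chi\mc AH,\qquad\mu_0=\chi\phi.
\]

A sequence $X^n$ satisfies the MDP with rate function $I$ if, for all closed sets $C$ and all open sets $O$,
\[
\limsup_{n\to\infty}\frac1{b_n}\log\P(X^n\in C)\le-\inf_CI,\qquad
\liminf_{n\to\infty}\frac1{b_n}\log\P(X^n\in O)\ge-\inf_OI.
\]
The decay rate is always $b_n=a_n^2/n^d$. The rate function is good if its level sets are compact. Real random variables $X^n$ are super-exponentially small if $b_n^{-1}\log\P(|X^n|>r)\to-\infty$ for every $r>0$. We regard $\mu^n=\{\mu^n_t:0\le t\le T\}$ as an element of $\mc D([0,T],\mc S')$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\beta>0$ and $D=I/(2d)$, and let Assumption \ref{ass} hold.
\begin{enumerate}[(i)]
\item If $\lambda=0$, then $\mu^n$ satisfies the MDP with good rate function $\mc Q^0$.
\item If $0<\lambda<\infty$, then $\mu^n$ satisfies the MDP with good rate function $\mc Q^\lambda$.
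\item If $\lambda=\infty$, then $\int_0^T\ip{\mu^n_s}{G}^2ds$ is super-exponentially small for every $G\in\mc S$, and $\mu^n$ does not satisfy the MDP with any rate function.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:asep}
Let $d\ge1$, $\beta=0$ and $\alpha>0$, and let Assumption \ref{ass} hold. If $\lambda<\infty$, which forces $d\ge3$, then $\mu^n$ satisfies the MDP with good rate function $\mc Q^\lambda$, where $D$ is the diffusion matrix defined in \eqref{D}. If $\lambda=\infty$, then $\mu^n$ does not satisfy the MDP with any rate function.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\ge1$, $\alpha>0$, $\beta\ge0$ and $n^{d/2}\ll a_n\ll n^d$. Then $\mu^n$ satisfies an MDP if and only if $a_n/n^{d+\beta-1}$ has a finite limit. It does so with the Gaussian rate function $\mc Q^0$ if and only if $a_n\ll n^{d+\beta-1}$.
\end{corollary}

When $\lambda=\infty$, one may still ask about finite-dimensional distributions or shorter time scales. We do not address these questions.

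\subsection{Additive functionals}
Let $d=1$. For a local function $f$, put $\tilde f(\rho)=E_{\nu_\rho}[f]$ and
\[
\Gamma^n_t(f)=\frac n{a_n}\int_0^t\{f(\eta(s))-\tilde f(\rho)\}\,ds.
\]
Let $v\in[-\infty,\infty]$ be the limit of $v_n/n=\alpha(1-2\rho)n^{1-\beta}$. Let $p_t$ be the centered Gaussian density with variance $t$.

\begin{theorem}\label{thm:add}
Let $d=1$ and $\beta>0$, and let Assumption \ref{ass} hold. If $\lambda$ and $v$ are finite, then $\Gamma^n(f)$ satisfies the MDP in $\mc C([0,T],\R)$ with good rate function
\[
I_f(\Gamma)=\inf\Big\{\mc Q^\lambda(\mu):\ \mu\in\mc W,\ \ \Gamma_t=\tilde f'(\rho)\int_0^t\mu_s(-vs)\,ds\ \text{ for all }t\Big\}.
\]
For $\lambda=0$, this is the large deviation rate function of the centered Gaussian process with covariance
\begin{equation}\label{cov}
\tilde f'(\rho)^2\chi\int_0^t\!\!\int_0^{t'}p_{|s-s'|}\big(v(s-s')\big)\,ds'\,ds.
\end{equation}
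If $\lambda$ or $v$ is infinite, then $\sup_{t\le T}|\Gamma^n_t(f)|$ is super-exponentially small.
\end{theorem}

For $v=0$, \eqref{cov} is the covariance of $\sigma\tilde f'(\rho)$ times a fractional Brownian motion with Hurst parameter $3/4$, where $\sigma^2=4\sqrt2\chi/(3\sqrt\pi)$. Thus the second main theorem of \cite{Zhao} extends to all $\beta>1/2$ and all $\sqrt n\ll a_n\ll n\wedge n^\beta$.

\section{Proof of Theorem \ref{thm:main}: upper bound}\label{sec:upper}

Subsections \ref{sub:pre}--\ref{sub:quad} hold for all $\beta\ge0$ and $\lambda\in[0,\infty]$, and the value of $v_n$ matters there only in \eqref{dynkin}. We always take $n$ large. The letter $C$ denotes constants and $\pp$ denotes continuous seminorms on $\mc S$. Both may change from line to line, and neither depends on $n$. For $G\in\mc C([0,T],\mc S)$ we put $\pp(G)=\sup_s\pp(G_s)$.

\subsection{Preliminary estimates}\label{sub:pre}
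Let $\Ent(\Q)$ be the relative entropy of a path measure $\Q$ with respect to $\P^n_\rho$. We call a sequence $\Q_n$, possibly indexed by a subsequence, \emph{admissible} if $\Ent(\Q_n)=O(b_n)$. Errors will be measured in the norm
\[
\nn{X}=\sup\{E_\Q|X|:\ \Ent(\Q)\le b_n\},
\]
and $X^n\simeq\tilde X^n$ means that $\|X^n-\tilde X^n\|_{[n]}\to0$. For $\theta>0$,
\begin{equation}\label{norm}
\nn X\le\theta^{-1}\big(b_n+\log\E e^{\theta|X|}\big),\qquad E_\Q|X|\le\big(1\vee b_n^{-1}\Ent(\Q)\big)\nn X.
\end{equation}
The first bound is the entropy inequality. The second follows from the convexity of the entropy, by mixing $\Q$ with $\P$. Taking $\Q=\P(\,\cdot\mid|X|>r)$ in it, we get
\begin{equation}\label{tail}
\P(|X|>r)\le\exp\{-rb_n/\nn X\}\qquad\text{for }r>\nn X.
\end{equation}
For a continuous process with $X_0=0$, let $|X|_{1/4}=\sup_{s<t\le T}|X_t-X_s|/(t-s)^{1/4}$.

\begin{lemma}\label{lem:chain}
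If $\log\E\exp\{\pm\theta(X_t-X_s)/\sqrt{t-s}\}\le b_n$ for all $s<t$, then $\nn{|X|_{1/4}}\le Cb_n/\theta$.
\end{lemma}

\begin{proof}
Let $X^{(j)}$ be the maximum of $|X_t-X_s|/\sqrt{t-s}$ over the $2^j$ dyadic intervals $[s,t]$ of length $2^{-j}T$. By \eqref{norm}, $\|X^{(j)}\|_{[n]}\le\theta^{-1}(2b_n+(j+1)\log2)$. Decomposing an interval into dyadic ones gives $|X|_{1/4}\le C\sum_{j\ge0}2^{-j/4}X^{(j)}$.
\end{proof}

For a finite set $A\subset\Z^d$, let $\bar\eta_A=\prod_{x\in A}\bar\eta_x$. Translations act by $\tau_x\bar\eta_A=\bar\eta_{A+x}$. Every local function has a unique expansion $V=\sum_A\hat V(A)\bar\eta_A$. Let $\mc G$ be the span of the $\bar\eta_A$ with $|A|\ge2$. For $V$ local and $G\in\mc C([0,T],\mc S)$, define
\[
\ip{Y^n_s(V)}{G_s}=\frac1{a_n}\sum_xG_s(u_x(s))\,\tau_xV(\eta(s)),\qquad
Z^n_t(V,G)=\frac1{\eps_n}\int_0^t\ip{Y^n_s(V)}{G_s}\,ds.
\]
Thus $\mu^n=Y^n(\bar\eta_0)$. Replacing $V$ by $\tau_zV$ amounts to replacing $G$ by $G(\cdot-z/n)$.

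\begin{lemma}\label{lem:subg}
Let $A\ne\emptyset$ and $\zeta=(\bar\eta_{A+x})_{x\in\Z^d}$. Then $E_{\nu_\rho}e^{t\cdot\zeta}\le e^{|t|^2/2}$ for summable $t$. If $\mathsf M$ is a matrix with summable entries and $\|\mathsf M\|_{\rm op}\le1/2$, then
\[
\log E_{\nu_\rho}e^{|\mathsf M\zeta|^2}\le2\|\mathsf M\|_{\rm HS}^2.
\]
\end{lemma}

\begin{proof}
In the lexicographic order, the $\zeta_x$ are martingale differences bounded by one. This gives the first bound. For the second we use Gaussian linearization, as in \cite{HKZ}. By Fatou's lemma we may assume that $\mathsf M$ is finite, with singular values $s_j\le1/2$. If $\mathsf g$ is a standard Gaussian vector, then
\[
E_{\nu_\rho}e^{|\mathsf M\zeta|^2}=E_{\mathsf g}E_{\nu_\rho}e^{\sqrt2\,\mathsf g\cdot\mathsf M\zeta}\le E_{\mathsf g}e^{|\mathsf M^{\mathsf T}\mathsf g|^2}=\prod_j(1-2s_j^2)^{-1/2}\le e^{2\sum_js_j^2}.\qedhere
\]
\end{proof}

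By the first bound, for every local function $U$ and uniformly in $s$,
\begin{align}
\log\E\exp\{b_n\ip{\mu^n_s}{G_s}\}&\le b_n\big(\tfrac12\|G_s\|_{L^2}^2+o(1)\big),\label{hoef}\\
\log E_{\nu_\rho}\exp\Big\{\eps_n^2\sum_xG_s(u_x)\big(\tau_xU-E_{\nu_\rho}U\big)\Big\}&=O(\eps_n^2b_n)=o(b_n).\label{lln}
\end{align}
Let $(\psi_j)_{j\in\mathbb N^d}$ be the Hermite functions. Let $\mc S_k$, $k\in\Z$, be the Hilbert space with norm $\|\mu\|_k^2=\sum_j(1+|j|)^{2k}\ip\mu{\psi_j}^2$. For every $\pp$, the sequence $\pp(\psi_j)$ grows at most polynomially. Apply Lemma \ref{lem:subg} with $\mathsf M_{j,x}=\sqrt c\,n^{-d/2}(1+|j|)^{-k}\psi_j(u_x)$. We find $k$ and $c>0$, fixed from now on, such that for $A\neq\emptyset$,
\begin{equation}\label{static}
\log\E\exp\big\{cb_n\|Y^n_s(\bar\eta_A)\|_{-k}^2\big\}\le1.
\end{equation}
By \eqref{norm}, Jensen's inequality in time and Lemma \ref{lem:chain},
\begin{equation}\label{static2}
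\nn{\|Y^n_s(\bar\eta_A)\|_{-k}^2}\le C,\qquad\nn{\Big|\int_0^\cdot\|Y^n_s(\bar\eta_A)\|_{-k}^2\,ds\Big|_{1/4}}\le C.
\end{equation}

\subsection{An exponential martingale}\label{sub:mart}
The current $r_{x,i}(\eta_x-\eta_{x+e_i})$ equals
\begin{equation}\label{current}
\frac{1+\gamma_n}{2d}(\eta_x-\eta_{x+e_i})+\frac{\gamma_n}d\Big\{\chi+\frac{1-2\rho}2(\bar\eta_x+\bar\eta_{x+e_i})-\bar\eta_x\bar\eta_{x+e_i}\Big\}.
\end{equation}
Put $w_i=\bar\eta_{-e_i}\bar\eta_0$ and $\nabla^n_iH=n[H-H(\cdot-e_i/n)]$. Dynkin's formula and a summation by parts give
\begin{equation}\label{dynkin}
\ip{\mu^n_t}{H_t}-\ip{\mu^n_0}{H_0}=\int_0^t\ip{\mu^n_s}{(\partial_s+\mc A_n)H_s}\,ds-\frac{\lambda_n}d\sum_iZ^n_t(w_i,\nabla^n_iH)+M^n_t(H).
\end{equation}
Here $M^n(H)$ is a martingale and, with $\Delta_n$ the discrete Laplacian,
\[
\mc A_nH=\frac{1+\gamma_n}{2d}\Delta_nH+\frac{v_n}n\sum_i\Big\{\frac n2\big[H(\cdot+\tfrac{e_i}n)-H(\cdot-\tfrac{e_i}n)\big]-\partial_iH\Big\}.
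\]
Since $|v_n|\le Cn^2$, each seminorm of $\mc A_nH-\frac{1+\gamma_n}{2d}\Delta H$ is at most $\pp(H)/n$.

We state the next lemma in the generality needed in Section \ref{sec:asep}.

\begin{lemma}\label{lem:laplace}
Let $M^n$ be the Dynkin martingale of a finite linear combination $f^n_s$ of fields $\ip{Y^n_s(V)}{G_s}$, with $G\in\mc C^1([0,T],\mc S)$. Assume that
\[
na_n\nabla_{x,i}f^n_s=\mathbf G_s(u_x)\cdot\tau_x\mathbf U_i+O\big(n^{-1}(1+|u_x|)^{-d-1}\big),
\]
where $\mathbf G$ is a vector of functions in $\mc C([0,T],\mc S)$ and the $\mathbf U_i$ are vectors of local functions. Put $\bar r_i=\lim_nr_{0,i}$. Then, for $\phi\in\mc S$,
\[
\lim_{n\to\infty}\frac1{b_n}\log\E e^{b_n(\ip{\mu^n_0}\phi+M^n_T)}=\frac\chi2\|\phi\|_{L^2}^2+\frac12\sum_i\int_0^T\!\!\int E_{\nu_\rho}\big[\bar r_i(\mathbf G_s(u)\cdot\mathbf U_i)^2\big]du\,ds.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $\Lambda$, and let $N=\ip{\mu^n_0}\phi+M^n_T$. With $J_{x,i}=b_n\nabla_{x,i}f^n_s=O(\eps_n/n)$, the process
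\begin{equation}\label{expmart}
\exp\Big\{b_nM^n_t-\int_0^tn^2\sum_{x,i}r_{x,i}\big(e^{J_{x,i}}-1-J_{x,i}\big)\,ds\Big\}
\end{equation}
is a martingale starting from one. The integrand equals $\frac12\eps_n^2\sum_{x,i}r_{x,i}(\mathbf G_s(u_x)\cdot\tau_x\mathbf U_i)^2+O(b_n/n)$. Moreover, since $\eps_n\to0$, a Taylor expansion gives $\log\E e^{b_n\ip{\mu^n_0}\phi}=b_n(\frac\chi2\|\phi\|_{L^2}^2+o(1))$. Apply these facts to $(a\phi,af^n)$ with $a>0$, and use \eqref{lln}. We get
\[
\E\exp\{ab_nN-\mc R_a\}=e^{a^2b_n\Lambda},
\]
where $\log\E e^{\theta\mc R_a}\le o(b_n)$ for every real $\theta$. Let $p>1$. H\"older's inequality, with $a=1/p$ and with $a=p$, gives $\Lambda/p-o(1)\le b_n^{-1}\log\E e^{b_nN}\le p\Lambda+o(1)$. Now let $p\downarrow1$.
\end{proof}

Let $H\in\mc S$ satisfy $\pp(H)\le1$, and let $|\theta|\eps_n\le1$. For $f^n_s=\theta\ip{\mu^n_s}H$, the integrand in \eqref{expmart} is at most $C\theta^2b_n$. By Doob's $L^2$ inequality,
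\[
\E\exp\Big\{|\theta| b_n\sup_{s\le t\le s+\sigma}|M^n_t(H)-M^n_s(H)|\Big\}\le8e^{C\theta^2b_n\sigma}.
\]
We take $\theta=\sigma^{-1/2}$, cover $[0,T]$ by intervals of length $\sigma$, and use \eqref{norm}. By homogeneity, for all $H\in\mc S$,
\begin{equation}\label{mart}
\nn{\sup_t|M^n_t(H)|}\le\pp(H),\qquad\limsup_{n\to\infty}\nn{\sup_{|t-s|\le\sigma}|M^n_t(H)-M^n_s(H)|}\le\sqrt\sigma\,\pp(H).
\end{equation}

\subsection{The quadratic term}\label{sub:quad}
We begin with an integration by parts.

\begin{lemma}\label{lem:FK}
Let $h_{x,i}(s,\eta)$ be local functions, continuous in $s$, such that $\nabla_{x,i}h_{x,i}=0$ and $\sum_{x,i}\sup|h_{x,i}|<\infty$. Put $U_s=\sum_{x,i}(\eta_x-\eta_{x+e_i})h_{x,i}(s)$ and $|h_s|^2=\sum_{x,i}h_{x,i}(s)^2$. Then, for $s<t$,
\begin{gather}
\E\exp\int_s^t\big(U_r-dn^{-2}|h_r|^2\big)(\eta(r))\,dr\le1,\label{FK1}\\
\log\E\exp\int_s^tU_r(\eta(r))\,dr\le\frac12\sup_r\log E_{\nu_\rho}\exp\big\{4d(t-s)n^{-2}|h_r|^2\big\}.\label{FK2}
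\end{gather}
\end{lemma}

\begin{proof}
Let $f$ be a density with respect to $\nu_\rho$. Exchanging $\eta_x$ and $\eta_{x+e_i}$ and using Young's inequality,
\begin{align*}
E_{\nu_\rho}[(\eta_x-\eta_{x+e_i})h_{x,i}f]&=-\tfrac12E_{\nu_\rho}[(\eta_x-\eta_{x+e_i})h_{x,i}\nabla_{x,i}f]\\
&\le\frac{n^2}{4d}E_{\nu_\rho}\big[(\nabla_{x,i}\sqrt f)^2\big]+\frac d{n^2}E_{\nu_\rho}[h_{x,i}^2f].
\end{align*}
The first terms on the right add up to at most $E_{\nu_\rho}[\sqrt f(-L_n)\sqrt f]$. So \eqref{FK1} follows from the Feynman--Kac bound \cite[Appendix 1.7]{KL}, which involves only the symmetric part of the generator. For \eqref{FK2}, apply \eqref{FK1} to $2h$, and then use the Cauchy--Schwarz inequality, Jensen's inequality in time and stationarity.
\end{proof}

Fix a probability density $\kappa\in\mc C^\infty_c((0,1)^d)$ and let $\kappa_\delta=\delta^{-d}\kappa(\cdot/\delta)$. For large $\ell$, let $q_\ell=c_\ell\kappa_\ell$ be its normalization to a probability on $\Z^d$, so that $c_\ell\to1$. Put $\bar\eta^\ell_x=\sum_zq_\ell(z)\bar\eta_{x+z}$. The following is a variant of the flow lemma of \cite{JM}. We prove it by the method of random paths \cite[Chapter 2]{LP}.

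\begin{lemma}\label{lem:flow}
There are $\Phi_\ell(y,i)\in[0,1]$, vanishing unless $y,y+e_i\in[0,\ell]^d$, such that $\|\Phi_\ell\|_{\ell^1}\le d\ell$ and
\[
\bar\eta_0-\bar\eta_0^\ell=\sum_{y,i}\Phi_\ell(y,i)(\eta_y-\eta_{y+e_i}),\qquad\sum_{|y|_1=r}\sum_i\Phi_\ell(y,i)^2\le C(1+r)^{1-d}.
\]
\end{lemma}

\begin{proof}
Choose $z$ with law $q_\ell$. Breaking ties in a fixed way, the points $\lfloor tz\rfloor$, $0\le t\le1$, define a directed nearest-neighbor path from $0$ to $z$. Let $\Phi_\ell(y,i)$ be the probability that it uses the bond $(y,y+e_i)$. The identity and the $\ell^1$ bound are immediate. If the path visits $y$ and $|y|_1=r\ge1$, then $r\le d\ell$ and $z$ lies within distance $C\ell/r$ of the line $\R y$. At most $C\ell(\ell/r)^{d-1}$ points of $[0,\ell]^d$ do so, whence $\Phi_\ell(y,i)\le Cr^{1-d}$. Finally, the path uses at most one bond with $|y|_1=r$.
\end{proof}

In particular $\|\Phi_\ell\|_{\ell^2}^2\le C\mathfrak g_d(\ell)$, where $\mathfrak g_d(\ell)$ is $\ell$, $\log\ell$ or $1$ according as $d=1$, $d=2$ or $d\ge3$. We write $A\prec0$ if $A$ is finite and nonempty and all its sites precede the origin in the lexicographic order.

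\begin{lemma}\label{lem:key}
Let $A\prec0$, let $\Phi$ be finitely supported on the bonds of $[0,\infty)^d$, and let $V=\bar\eta_A\sum_{y,i}\Phi(y,i)(\eta_y-\eta_{y+e_i})$. Then, with $\pp$ independent of $A$ and $\Phi$,
\[
\nn{|Z^n(V,G)|_{1/4}}\le\pp(G)\Big(\frac{\|\Phi\|_{\ell^1}}n+\frac{\|\Phi\|_{\ell^2}}{n\eps_n}\Big).
\]
\end{lemma}

\begin{proof}
We have $b_nZ^n_t(V,G)=\int_0^t\sum_{y,i}(\eta_y-\eta_{y+e_i})h_{y,i}\,ds$, where
\[
h_{y,i}(s)=\sum_x\Phi(y-x,i)\,G_s(u_x)\,\bar\eta_{A+x}=:(\mathsf M_s\zeta)_{y,i}.
\]
Since $A\prec0$, this function depends on neither $\eta_y$ nor $\eta_{y+e_i}$. We have $\|\mathsf M_s\|_{\rm HS}\le n^{d/2}\pp(G)\|\Phi\|_{\ell^2}$, and Young's convolution inequality gives $\|\mathsf M_s\|_{\rm op}\le\pp(G)\|\Phi\|_{\ell^1}$. Choose
\[
\theta^{-1}=\frac{4\sqrt d}{n}\sup_s\big(\|\mathsf M_s\|_{\rm op}+b_n^{-1/2}\|\mathsf M_s\|_{\rm HS}\big).
\]
Apply \eqref{FK2} to $\pm\theta h/\sqrt{t-s}$, and then Lemma \ref{lem:subg} to the matrices $2\sqrt d\,\theta n^{-1}\mathsf M_r$. This shows that $X=b_nZ^n(V,G)$ satisfies the hypothesis of Lemma \ref{lem:chain}. The claim follows, because $n^{d/2}b_n^{-1/2}=1/\eps_n$.
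\end{proof}

From now on $\delta$ ranges over $\{1,\frac12,\frac13,\dots\}$. Define
\[
\vartheta_n=\frac{\sqrt{\mathfrak g_d(n)}}{n\eps_n},\qquad K_\delta\mu(u)=\ip\mu{\kappa_\delta(\cdot-u)},\qquad\mc B_\delta(\mu,G)=\int_0^T\ip{\mu_s}{G_sK_\delta\mu_s}\,ds.
\]
For every $k'$, the bilinear map $(\mu,G)\mapsto GK_\delta\mu$ is continuous from $\mc S_{-k'}\times\mc S$ to $\mc S$.

\begin{proposition}\label{pro:BG}
Let $G\in\mc C([0,T],\mc S)$ and $V\in\mc G$. Then, with $\pp$ independent of $\delta$,
\begin{align}
\nn{|Z^n(V,G)|_{1/4}}&\le C_V(1+\vartheta_n)\pp(G),\label{BG1}\\
\nn{Z^n_T(w_i,G)-\mc B_\delta(\mu^n,G)}&\le(\delta+\vartheta_n)\pp(G)+o(1),\label{BG2}
\end{align}
where $o(1)$ vanishes as $n\to\infty$ for fixed $\delta$ and $G$.
\end{proposition}

\begin{proof}
By linearity and translation we may take $V=\bar\eta_A\bar\eta_0$ with $A\prec0$. By Lemmas \ref{lem:flow} and \ref{lem:key},
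\[
\nn{|Z^n(V-\bar\eta_A\bar\eta_0^{\delta n},G)|_{1/4}}\le(\delta+\vartheta_n)\pp(G).
\]
Since $\bar\eta^{\delta n}_x(s)=c_{\delta n}\eps_nK_\delta\mu^n_s(u_x)$, we have
\begin{equation}\label{rem}
Z^n_t(\bar\eta_A\bar\eta_0^{\delta n},G)=c_{\delta n}\int_0^t\ip{Y^n_s(\bar\eta_A)}{G_sK_\delta\mu^n_s}\,ds.
\end{equation}
For $\delta=1$, the integrand is bounded by $\pp(G)(\|Y^n_s(\bar\eta_A)\|_{-k}^2+\|\mu^n_s\|_{-k}^2)$, and \eqref{static2} gives \eqref{BG1}. If $|A|=1$, then $Y^n(\bar\eta_A)$ is a translate of $\mu^n$ by $O(1/n)$. So, by \eqref{static2},
\begin{equation}\label{rem1}
Z^n_T(\bar\eta_A\bar\eta_0^{\delta n},G)\simeq\mc B_\delta(\mu^n,G)\qquad\text{if }|A|=1.
\end{equation}
This gives \eqref{BG2}.
\end{proof}

Note that $\lambda_n\vartheta_n=\gamma_n\sqrt{\mathfrak g_d(n)}$, and that $\vartheta_n=b_n^{-1/2}$ when $d=1$. Hence
\begin{equation}\label{theta}
\lambda_n\vartheta_n=o(1+\lambda_n)\quad\text{if }\beta>0\text{ or }d=1,\qquad\lambda_n\vartheta_n=\alpha\quad\text{if }\beta=0\text{ and }d\ge3.
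\end{equation}

\subsection{Proof of the upper bound}\label{sub:up}
Let $\beta>0$ and $\lambda<\infty$. Fix a countable dense set $\Xi_0\subset\Xi$ which is a vector space over the rationals. Put
\[
F_\delta(\mu,\xi)=l(\mu,\xi)+\frac\lambda d\,\mc B_\delta(\mu,m\cdot\nabla H).
\]

\begin{proposition}\label{pro:N}
There are random variables $N^n(\xi)$, linear in $\xi\in\Xi_0$, such that
\begin{gather}
\lim_{n\to\infty}b_n^{-1}\log\E e^{b_nN^n(\xi)}=\tfrac12[\xi,\xi],\label{N1}\\
\lim_{\delta\to0}\limsup_{n\to\infty}\nn{1\wedge|N^n(\xi)-F_\delta(\mu^n,\xi)|}=0.\label{N2}
\end{gather}
\end{proposition}

\begin{proof}
Take $N^n(\xi)=\ip{\mu^n_0}\phi+M^n_T(H)$. Lemma \ref{lem:laplace}, with $\mathbf G=\nabla H$, $\mathbf U_i=(\eta_0-\eta_{e_i})e_i$ and $\bar r_i=1/(2d)$, gives \eqref{N1}. By \eqref{dynkin}, \eqref{static2}, Proposition \ref{pro:BG} and \eqref{theta}, the $\limsup$ in \eqref{N2} is at most $\lambda\delta\pp(H)$.
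\end{proof}

In the rest of this subsection and in Section \ref{sec:lower}, the hypothesis $\beta>0$ and the value of $D$ enter only through Proposition \ref{pro:N} and the boundedness of $\lambda_n(1+\vartheta_n)$.

We shall use the following remark several times. Suppose that $\Ent(\Q_n)/b_n\to\mathfrak e<\infty$, that $\log\E e^{b_nX^n_j}\le o(b_n)$ for every $j\ge1$, and that under $\Q_n$ the finite-dimensional distributions of $(X^n_j)_j$ converge to those of $(X_j)_j$. Then
\begin{equation}\label{max}
E\big[\sup\nolimits_jX_j^+\big]\le\mathfrak e.
\end{equation}
Indeed, the entropy inequality gives $E_{\Q_n}[\max_{j\le J}(X^n_j)^+]\le\mathfrak e+o(1)$. We let $n\to\infty$ by Fatou's lemma, and then $J\to\infty$.

\begin{proposition}\label{pro:lim}
There is $k'$ such that, under every admissible sequence $\Q_n$, the sequence $\mu^n$ is tight in the Polish space $\mc E=\mc D([0,T],\mc S_{-k'})$. Suppose that $\mu^n$ converges in law to $\mu$ and that $\Ent(\Q_n)/b_n\to\mathfrak e$. Then the finite-dimensional distributions of $(N^n(\xi))_{\xi\in\Xi_0}$ converge to those of $(F(\mu,\xi))_{\xi\in\Xi_0}$, and
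\[
E\|\mu\|_{\mc W}^2\le C\mathfrak e,\qquad E\,\mc Q^\lambda(\mu)\le\mathfrak e.
\]
\end{proposition}

\begin{proof}
Insert \eqref{static2}, \eqref{mart} and \eqref{BG1} in \eqref{dynkin}. For $H\in\mc S$ and $\sigma\le1$ we obtain
\[
\nn{\sup_t|\ip{\mu^n_t}H|}\le\pp(H),\qquad\limsup_{n\to\infty}\nn{\sup_{|t-s|\le\sigma}|\ip{\mu^n_t-\mu^n_s}H|}\le\sigma^{1/4}\pp(H).
\]
By \eqref{norm}, any finite family of Hermite coordinates of $\mu^n$ is tight under $\Q_n$. Choose $k'$ with $\sum_j(1+|j|)^{-k'}\pp(\psi_j)<\infty$. The expected contribution of the coordinates $|j|>J$ to $\sup_t\|\mu^n_t\|_{-k'}$ then vanishes as $J\to\infty$, uniformly in $n$. This proves tightness.

Let $G$ range over a countable dense subset of $\mc C([0,T],\mc S)$, and consider
\[
\frac1T\int_0^T\big\{\ip{\mu^n_s}{G_s}-\tfrac12\|G_s\|_{L^2}^2\big\}ds,\qquad\int_0^T\big\{\ip{\mu^n_s}{\nabla^n_iG_s}-d\|G_s\|_{L^2}^2\big\}ds.
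\]
The first family satisfies the hypothesis of \eqref{max} by \eqref{hoef} and Jensen's inequality. The second does by \eqref{FK1}, with $h_{x,i}=n\eps_nG_s(u_x)$ in the direction $i$ and $h=0$ in the others. Hence $E\|\mu\|_{\mc W}^2\le C\mathfrak e$.

The map $F_\delta(\cdot,\xi)$ is continuous on $\mc E$. Since $\mu\in\mc W$ almost surely, $F_\delta(\mu,\xi)\to F(\mu,\xi)$ almost surely as $\delta\to0$. With \eqref{N2} and \eqref{norm}, this proves the convergence of $N^n$. Finally, by \eqref{N1}, we may apply \eqref{max} to $N^n(\xi)-\frac12[\xi,\xi]$, $\xi\in\Xi_0$. This gives $E\,\mc Q^\lambda(\mu)\le\mathfrak e$.
\end{proof}

Now let $C\subset\mc E$ be closed, and suppose that $-b_n^{-1}\log\P(\mu^n\in C)\to\mathfrak e<\infty$ along a subsequence. The measures $\Q_n=\P(\,\cdot\mid\mu^n\in C)$ satisfy $\Ent(\Q_n)/b_n\to\mathfrak e$. Any limit in law $\mu$ belongs to $C$ almost surely, so $\inf_C\mc Q^\lambda\le E\,\mc Q^\lambda(\mu)\le\mathfrak e$. This is the upper bound in $\mc E$. It implies the upper bound in $\mc D([0,T],\mc S')$, into which $\mc E$ embeds continuously.

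\section{Proof of Theorem \ref{thm:main}: lower bound}\label{sec:lower}

We first show that a path is determined by its initial condition and its forcing. For $\lambda>0$, this is the classical $L^1$ contraction argument.

\begin{lemma}\label{lem:uniq}
Let $\mu,\mu'\in\mc D([0,T],\mc S')$, both in $\mc W$ if $\lambda>0$. If $F(\mu,\xi)=F(\mu',\xi)$ for all $\xi\in\Xi_0$, then $\mu=\mu'$.
\end{lemma}

\begin{proof}
By continuity, the identity holds on $\Xi$. Put $\omega=\mu-\mu'$ and $\bar\mu=\mu+\mu'$. Let $f=0$ if $\lambda=0$, and $f=\frac\lambda d\,m\cdot\nabla(\bar\mu\omega)\in L^1([0,T]\times\R^d)$ otherwise. Then $\omega_0=0$. Cutting off $H$ in time and using right-continuity, we get for all $t$
\begin{equation}\label{weak}
\ip{\omega_t}{H_t}=\int_0^t\big\{\ip{\omega_s}{(\partial_s+\mc A)H_s}+\ip{f_s}{H_s}\big\}ds.
\end{equation}
If $\lambda=0$, take $H_s=e^{(t-s)\mc A}G$, where $G\in\mc S$ has a compactly supported Fourier transform. This gives $\omega_t=0$.

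Let $\lambda>0$, and let $\tilde\omega,\tilde f$ be the convolutions in space of $\omega,f$ with a smooth mollifier. By \eqref{weak}, $t\mapsto\tilde\omega_t$ is absolutely continuous in $L^2$, with derivative $\mc A\tilde\omega+\tilde f$. The function $\Theta_\sigma(y)=\sqrt{y^2+\sigma^2}-\sigma$ is convex, so
\[
\int\Theta_\sigma(\tilde\omega_t)\,du\le\int_0^t\!\!\int\Theta_\sigma'(\tilde\omega)\tilde f\,du\,ds.
\]
Remove the mollifier and then let $\sigma\to0$, using Fatou's lemma on the left and $|\Theta'_\sigma|\le1$ on the right. For almost every $t$,
\[
\int|\omega_t|\,du\le\int_0^t\!\!\int\operatorname{sgn}(\omega)f\,du\,ds=\frac\lambda d\int_0^t\!\!\int m\cdot\nabla(\bar\mu|\omega|)\,du\,ds=0,
\]
because $\bar\mu_s|\omega_s|\in W^{1,1}(\R^d)$ for almost every $s$. By \eqref{weak}, $\omega_t=0$ for all $t$.
\end{proof}

\begin{proposition}\label{pro:rec}
If $\mc Q^\lambda(\mu)<\infty$, then $\mu\in\mc E$ and $\|\mu\|_{\mc W}^2\le C\mc Q^\lambda(\mu)$. Moreover, there are measures $\Q_n$ such that $\Ent(\Q_n)/b_n\to\mc Q^\lambda(\mu)$ and $\mu^n\to\mu$ in $\mc E$, in $\Q_n$-probability.
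\end{proposition}

\begin{proof}
By the Riesz representation theorem, $F(\mu,\xi)=[\hat\xi,\xi]$ for some $\hat\xi$ in the completion of $\Xi$ under $[\cdot,\cdot]$, and $\mc Q^\lambda(\mu)=\frac12[\hat\xi,\hat\xi]$. Take $\xi_j\in\Xi_0$ converging to $\hat\xi$. Let $\Q_n^j$ have density proportional to $e^{b_nN^n(\xi_j)}$ with respect to $\P$. By \eqref{N1}, for $\xi\in\Xi_0$ and rational $t$,
\[
\lim_{n\to\infty}b_n^{-1}\log E_{\Q^j_n}\exp\big\{tb_n(N^n(\xi)-[\xi_j,\xi])\big\}=\tfrac12t^2[\xi,\xi].
\]
Jensen's inequality gives $\limsup_nE_{\Q^j_n}|N^n(\xi)-[\xi_j,\xi]|\le\frac t2[\xi,\xi]$ for every rational $t>0$. Thus $N^n(\xi)\to[\xi_j,\xi]$ in $L^1(\Q^j_n)$. Taking $\xi=\xi_j$, we also get $\Ent(\Q^j_n)/b_n\to\frac12[\xi_j,\xi_j]$.

Let $\Q_n=\Q_n^{j(n)}$, with $j(n)\to\infty$ slowly enough. Then $\Ent(\Q_n)/b_n\to\mc Q^\lambda(\mu)$, and $N^n(\xi)\to F(\mu,\xi)$ in $\Q_n$-probability for every $\xi\in\Xi_0$. By Proposition \ref{pro:lim}, $\mu^n$ is tight, and any limit $\mu'$ almost surely lies in $\mc W$ and satisfies $F(\mu',\cdot)=F(\mu,\cdot)$ on $\Xi_0$. Lemma \ref{lem:uniq} gives $\mu'=\mu$. The bound on $\|\mu\|_{\mc W}$ is then part of Proposition \ref{pro:lim}.
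\end{proof}

\begin{proof}[Proof of the lower bound]
Let $O$ be open, let $\mu\in O$ have finite rate, and let $\Q_n$ be as above. By the entropy inequality \cite[Appendix 1, Proposition 8.2]{KL},
\[
\log\P(\mu^n\in O)\ge-\frac{\log2+\Ent(\Q_n)}{\Q_n(\mu^n\in O)}=-b_n\big(\mc Q^\lambda(\mu)+o(1)\big).\qedhere
\]
\end{proof}

It remains to check that $\mc Q^\lambda$ is good. Suppose that $\mc Q^\lambda(\mu^{(j)})\le\mathfrak e$ for all $j$. Proposition \ref{pro:rec} provides $n_1<n_2<\cdots$ and measures $\Q_{n_j}$ of entropy at most $(\mathfrak e+1/j)b_{n_j}$, under which the distance from $\mu^{n_j}$ to $\mu^{(j)}$ tends to zero in probability. By Proposition \ref{pro:lim}, a subsequence of $\mu^{(j)}$ converges in $\mc E$ to a path of rate at most $\mathfrak e$. Parts (i) and (ii) of Theorem \ref{thm:main} are proved.

\section{Proof of Theorem \ref{thm:main}: strong nonlinearity}\label{sec:super}

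By \eqref{theta} and the Cauchy--Schwarz inequality, part (iii) follows from the next two results.

\begin{proposition}\label{pro:super}
Let $\beta\ge0$, $\lambda_n\to\infty$ and $\vartheta_n\to0$. Then $\int_0^T\ip{\mu^n_s}G^2ds$ is super-exponentially small for every $G\in\mc S$.
\end{proposition}

\begin{proof}
Suppose not. Then, along a subsequence, the integral exceeds some $r>0$ with probability at least $e^{-\mathfrak eb_n}$. Let $\Q_n$ be $\P$ conditioned on this event. Let $\pi_n$ be the law of $\mu^n_{\mathsf t}$ under $\Q_n$, where $\mathsf t$ is an independent uniform time in $[0,T]$. By \eqref{static},
\[
\pi_n(\|\mu\|_{-k}^2>y)\le e^{1+(\mathfrak e-cy)b_n}.
\]
So $\|\mu\|_{-k}^2$ is uniformly integrable, and a subsequence of $\pi_n$ converges on $\mc S_{-k-1}$ to some $\pi$ with $\int\ip\mu G^2d\pi\ge r/T$. Apply \eqref{max}, on the space enlarged by $\mathsf t$, to the variables $\ip{\mu^n_{\mathsf t}}\phi-\frac12\|\phi\|_{L^2}^2$. By \eqref{hoef}, we get $\int\|\mu\|_{L^2}^2d\pi\le2\mathfrak e$.

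Let $H\in\mc S$. Dividing \eqref{dynkin} by $\lambda_n$ and using \eqref{static2} and \eqref{mart}, we find $\sum_iZ^n_T(w_i,\nabla^n_iH)\simeq0$. By Proposition \ref{pro:BG}, \eqref{norm} and uniform integrability,
\[
\Big|\int\ip\mu{(m\cdot\nabla H)K_\delta\mu}\,d\pi\Big|\le(1+\mathfrak e)\,\delta\,\pp(H).
\]
Let $\delta\to0$. The finite measure $B\mapsto\int\!\int_B\mu(u)^2du\,d\pi$ on $\R^d$ annihilates $m\cdot\nabla H$ for all $H$. It is therefore invariant under translations along $m$, and so it vanishes. This contradicts $\int\ip\mu G^2d\pi>0$.
\end{proof}

\begin{lemma}\label{lem:no}
Let $0\neq G\in\mc S$. If $\int_0^T\zeta(s)\ip{\mu^n_s}G\,ds$ is super-exponentially small for every smooth $\zeta$, then $\mu^n$ does not satisfy the MDP with any rate function.
\end{lemma}

\begin{proof}
Suppose that it does, with rate function $I$. Let $\mu$ belong to the closed set $C=\{\ip{\mu_0}G\ge1\}$. By right-continuity, $\mu$ lies in an open set $\{|\int_0^T\zeta(s)\ip{\mu_s}Gds|>r\}$ with $r>0$. The lower bound forces $I(\mu)=\infty$. The upper bound then gives $b_n^{-1}\log\P(\mu^n\in C)\to-\infty$. But by Lemma \ref{lem:laplace} and the G\"artner--Ellis theorem, this limit is $-1/(2\chi\|G\|_{L^2}^2)$.
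\end{proof}

\section{Proof of Theorem \ref{thm:asep}}\label{sec:asep}

In this section $\beta=0$, so that $\lambda_n=\alpha n\eps_n$. If $\lambda=\infty$ and $d\ne2$, then $\vartheta_n\to0$ by \eqref{theta}, and Section \ref{sec:super} applies. Two cases remain: $d\ge3$ with $\lambda<\infty$, and $d=2$, where always $\lambda=\infty$.

\subsection{Correctors}
Write $L_n=n^2L$. The symmetric part of $L$ is $S=\frac{1+\alpha}{2d}\sum_{x,i}\nabla_{x,i}$. Let $\Pi$ be the projection of local functions onto $\mc G$ which deletes the monomials with $|A|\le1$. For $g,V\in\mc G$, define
\[
\iip gV=\sum_xE_{\nu_\rho}[g\,\tau_xV],\qquad\|g\|_+^2=\iip g{-Sg},\qquad\|V\|_-^2=\sup_{g\in\mc G}\big\{2\iip gV-\|g\|_+^2\big\}.
\]
Put $\mathfrak d_ig=\sum_y\nabla_{0,i}\tau_yg$. This is a finite sum and belongs to $\mc G$. We write $V\equiv V'$ if $V-V'$ is a finite sum of terms $U-\tau_zU$ with $U\in\mc G$. Translating each bond to the origin, we get
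\begin{equation}\label{alg}
Sg\equiv\frac{1+\alpha}{2d}\sum_i\mathfrak d_ig,\qquad\Pi Lg\equiv\Pi\sum_ir_{0,i}\,\mathfrak d_ig,\qquad\|g\|_+^2=\frac{1+\alpha}{4d}\sum_iE_{\nu_\rho}[(\mathfrak d_ig)^2].
\end{equation}
For $G\in\mc C^1([0,T],\mc S)$, let $M^n(g,G)$ be the Dynkin martingale of $n^{-1}\ip{Y^n_s(g)}{G_s}$. Lemma \ref{lem:laplace} applies to it, with $\mathbf G=G$ and $\mathbf U_i=\mathfrak d_ig$.

\begin{lemma}\label{lem:cor}
\begin{enumerate}[(a)]
\item If $V\equiv0$, then $n\eps_nZ^n_T(V,G)\simeq0$.
\item If $U$ is local and $\nabla_{y,i}U=0$, then
\[
\limsup_{n\to\infty}\nn{n\eps_nZ^n_T\big((\eta_y-\eta_{y+e_i})U,G\big)}\le\pp(G)\|U\|_{L^2(\nu_\rho)}.
\]
\item For $g\in\mc G$,
\[
M^n_T(g,G)\simeq\frac\alpha{d\chi}\sum_j\iip g{w_j}\int_0^T\ip{\mu^n_s}{\partial_jG_s}\,ds-n\eps_nZ^n_T(\Pi Lg,G).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $Z^n_T(U-\tau_zU,G)=Z^n_T(U,G-G(\cdot-z/n))$. Now use \eqref{BG1} and $\eps_n(1+\vartheta_n)\to0$.

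(b) Apply \eqref{FK2} with $h_{x+y,i}=\pm n\eps_nG_s(u_x)\tau_xU/(\pp(G)\|U\|_{L^2(\nu_\rho)})$. By \eqref{lln}, its right-hand side is at most $(C+o(1))b_n$. Conclude by \eqref{norm}.

(c) In Dynkin's formula, the boundary terms and the term with $\partial_sG$ have norm $O(1/n)$ by \eqref{static2}. The moving frame contributes a constant multiple of $\eps_nZ^n_T(g,m\cdot\nabla G)$, which is $\simeq0$ by \eqref{BG1}. So
\[
M^n_T(g,G)\simeq-n\int_0^T\ip{Y^n_s(Lg)}{G_s}\,ds.
\]
Write $Lg=\Pi Lg+\sum_yc(y)\bar\eta_y$, where $\chi c(y)=E_{\nu_\rho}[g\,L^*\eta_y]$. The adjoint $L^*$ has the opposite drift, so $\Pi L^*\eta_y=\frac\alpha d\sum_j(\tau_yw_j-\tau_{y+e_j}w_j)$. Therefore $\sum_yc(y)=0$ and $\sum_yy_jc(y)=\frac\alpha{d\chi}\iip g{w_j}$. A Taylor expansion of $n\sum_yc(y)G(\cdot-y/n)$ finishes the proof.
\end{proof}

\subsection{Dimensions three and higher}
Let $d\ge3$ and $\lambda<\infty$, so that $n\eps_n$ and $\lambda_n(1+\vartheta_n)$ are bounded. We use the fluctuation--dissipation theorem of Landim and Yau \cite{LY}; see also \cite{LOV}. We state only its component in $\mc G$. The gradient term of the usual statement corresponds to the degree one part of $Lg$, computed above.

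\begin{theorem}[\cite{LY}]\label{thm:LY}
Let $d\ge3$. Then $\|V\|_-<\infty$ for all $V\in\mc G$, and $\inf_{g\in\mc G}\|w_i-\Pi Lg\|_-=0$ for $1\le i\le d$.
\end{theorem}

Choose $g^p=(g^p_1,\dots,g^p_d)\in\mc G^d$ such that $V^p_i:=\frac\alpha dw_i-\Pi Lg_i^p$ satisfies $\|V^p_i\|_-\to0$ as $p\to\infty$. Since $\|g\|_+^2=-\iip g{\Pi Lg}$, we have $\|g\|_+\le\|\Pi Lg\|_-$. So $g^p_i$ is a Cauchy sequence for $\|\cdot\|_+$, and
\begin{equation}\label{D}
a\cdot Da=\frac{1+\alpha}{2d}|a|^2+\frac1\chi\lim_{p\to\infty}\|a\cdot g^p\|_+^2,\qquad a\in\R^d,
\end{equation}
defines a symmetric positive definite matrix, independent of the choice of $g^p$.

We must show that $\|\cdot\|_-$ controls errors on the moderate deviation scale. Fix $G\in\mc C^1([0,T],\mc S)$. For $V\in\mc G$, put $\mathfrak c(V)=\sum_{|A|=2}\hat V(A)$ and
\[
\mc N(V)=\limsup_{\delta\to0}\limsup_{n\to\infty}\nn{1\wedge\big(n\eps_n|Z^n_T(V,G)-\mathfrak c(V)\mc B_\delta(\mu^n,G)|\big)}.
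\]
The functional $\mc N$ is subadditive. By Lemma \ref{lem:cor}(a), it is constant on the classes of $\equiv$.

\begin{proposition}\label{pro:H-1}
For all $V\in\mc G$, we have $\mc N(V)\le\pp(G)\|V\|_-$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We have $\mathfrak d_ig=(\eta_0-\eta_{e_i})U$, where $U=(\eta_0-\eta_{e_i})\mathfrak d_ig$ satisfies $\nabla_{0,i}U=0$. Also $\mathfrak c(\mathfrak d_ig)=0$. So \eqref{alg} and Lemma \ref{lem:cor}(b) give
\begin{equation}\label{step1}
\mc N(Sg)\le\pp(G)\|g\|_+.
\end{equation}

{\bf Step 2.} Let $|V|_1=\sum_A|\hat V(A)|$. We claim that for every $R\ge1$,
\begin{equation}\label{step2}
\mc N(V)\le\pp(G)\big(R^d\iip VV^{1/2}+R^{-1/2}|V|_1\big).
\end{equation}
Translating each monomial, we may assume that $V=W\bar\eta_0$, where $W$ is a combination of the $\bar\eta_A$ with $A\prec0$. This does not increase $|V|_1$, and $\iip VV=\chi E_{\nu_\rho}[W^2]$. Write
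\[
V=W\bar\eta_0^{\delta n}+W\sum_{y,i}\Phi_{\delta n}(y,i)(\eta_y-\eta_{y+e_i}).
\]
By Lemma \ref{lem:cor}(b), the bonds with $|y|_1<R$ contribute at most the first term of \eqref{step2}. The rest of the flow has $\ell^2$ norm at most $CR^{-1/2}$, since $d\ge3$. By Lemma \ref{lem:key}, it contributes at most $\pp(G)|V|_1(n\eps_n\delta+R^{-1/2})$. In $W\bar\eta_0^{\delta n}$, the monomials with $|A|=1$ produce $\mathfrak c(V)\mc B_\delta$, by \eqref{rem1}.

It remains to prove that, for $|A|\ge2$ and fixed $\delta$, the variable \eqref{rem} at time $T$ tends to zero in probability under every admissible sequence. By \eqref{static2}, $Y^n(\bar\eta_A)$ is bounded in probability in $L^2([0,T],\mc S_{-k})$. For each fixed $G'\in\mc C([0,T],\mc S)$, \eqref{BG1} gives
\[
\int_0^T\ip{Y^n_s(\bar\eta_A)}{G'_s}\,ds=\eps_nZ^n_T(\bar\eta_A,G')\simeq0.
\]
The proof of tightness in Proposition \ref{pro:lim} used only the boundedness of $\lambda_n(1+\vartheta_n)$. Hence $\mu^n$ is tight in $\mc E$, and its continuous image $GK_\delta\mu^n$ is tight in $L^2([0,T],\mc S_k)$. We conclude by covering a compact subset of this space with finitely many small balls centered at functions $G'$.

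{\bf Step 3.} Let $V$ have degree at most $r$, and let $P=1+\sigma S$ with $\sigma=1/(2r(1+\alpha))$. On the monomials of degree at most $r$, the operator $P$ acts as a lazy symmetric Markov kernel which preserves the degree and commutes with translations. So on their span it contracts $|\cdot|_1$, and $0\le P\le1$ with respect to $\iip\cdot\cdot$. We have
\[
V=P^NV-Sg_N,\qquad g_N=\sigma\sum_{j<N}P^jV\in\mc G.
\]
Let $\varsigma$ be the spectral measure of $-S$ at $V$. Then $\int y^{-1}\varsigma(dy)\le\|V\|_-^2<\infty$. It follows that $\iip{P^NV}{P^NV}\to0$ as $N\to\infty$, and that
\[
\|g_N\|_+^2=\int y^{-1}\big(1-(1-\sigma y)^N\big)^2\varsigma(dy)\le\|V\|_-^2.
\]
Apply \eqref{step1} to $g_N$ and \eqref{step2} to $P^NV$. Let $N\to\infty$ and then $R\to\infty$.
\end{proof}

We now prove Proposition \ref{pro:N} in the present setting. The MDP then follows from Subsection \ref{sub:up} and Section \ref{sec:lower}. Put
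\[
N^{n,p}(\xi)=\ip{\mu^n_0}\phi+M^n_T(H)+\sum_iM^n_T(g^p_i,\partial_iH).
\]
The function $a_i(\eta_0-\eta_{e_i})+\mathfrak d_i(a\cdot g^p)$ is odd under the exchange of $\eta_0$ and $\eta_{e_i}$, and its two terms are orthogonal. Hence
\[
\sum_iE_{\nu_\rho}\Big[r_{0,i}\big(a_i(\eta_0-\eta_{e_i})+\mathfrak d_i(a\cdot g^p)\big)^2\Big]=\frac{(1+\alpha)\chi}d|a|^2+2\|a\cdot g^p\|_+^2.
\]
By Lemma \ref{lem:laplace} and \eqref{D}, $b_n^{-1}\log\E e^{b_nN^{n,p}(\xi)}\to\frac12[\xi,\xi]$ as $n\to\infty$ and then $p\to\infty$.

By \eqref{dynkin}, \eqref{BG1} and Lemma \ref{lem:cor}(c),
\[
N^{n,p}(\xi)\simeq l^p(\mu^n,\xi)+n\eps_n\sum_iZ^n_T(V^p_i,\partial_iH).
\]
Here $l^p$ is defined like $l$, with the matrix $\frac{1+\alpha}{2d}\delta_{ij}-\frac\alpha{d\chi}\iip{g^p_i}{w_j}$ in place of $D$. Since $\frac\alpha dw_j=\Pi Lg^p_j+V^p_j$, the symmetric part of this matrix converges to $D$. Next, $Lg$ has mean zero under every Bernoulli measure, so $\mathfrak c(\Pi Lg)=0$ and $n\eps_n\mathfrak c(V^p_i)=\lambda_n/d$. Put
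\[
e(p,\delta)=\limsup_{n\to\infty}\nn{1\wedge|N^{n,p}(\xi)-F_\delta(\mu^n,\xi)|}.
\]
Proposition \ref{pro:H-1} and \eqref{static2} show that $\lim_p\limsup_{\delta}e(p,\delta)=0$. By the triangle inequality,
\[
e(p,\delta)\le e(p,\delta')+e(p',\delta')+e(p',\delta).
\]
Letting $\delta'\to0$, $p\to\infty$, $\delta\to0$ and $p'\to\infty$, in this order, we get $\lim_\delta\limsup_pe(p,\delta)=0$. There are only countably many $\xi\in\Xi_0$ and $\delta$. So $N^n=N^{n,p(n)}$ satisfies \eqref{N1} and \eqref{N2} if $p(n)\to\infty$ slowly enough.

\subsection{Dimension two}
Here we exploit the mechanism behind the superdiffusivity of the process \cite{LQSY}; see \cite{Mou} for the fluctuations on the superdiffusive scale. We construct $g$ such that the coefficients $\iip g{w_i}$ in Lemma \ref{lem:cor}(c) are fixed, while the other terms are small.

Let $\varphi$ be smooth and even, equal to one on $[-3,3]^2$ and to zero outside $[-4,4]^2$. Fix a large $j_0$ and let $R_j=10^j$. For $j_0\le j\le J$, let $t_j$ be proportional to $1/j$, with $\sum_jt_j=1$. Then $\sigma_J^2:=\sum_jjt_j^2\to0$ as $J\to\infty$. Put
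\[
f(z)=\sum_jt_j\varphi(z/R_j),\qquad g=\sum_{z\ne0}f(z)\bar\eta_0\bar\eta_z.
\]
Then $\iip g{w_i}=2\chi^2$ and $\mathfrak d_ig=(\eta_0-\eta_{e_i})U_i$, where
\[
U_i=2\sum_z\big(f(z-e_i)-f(z)\big)\bar\eta_z=\sum_jt_jU_{i,j}.
\]
The coefficients of $U_{i,j}$ are $O(1/R_j)$, add up to zero, and are supported in the annulus $B_j=\{2R_j\le|z|_\infty\le5R_j\}$. These annuli are disjoint, so $\|g\|_++\|U_i\|_{L^2(\nu_\rho)}\le C\sigma_J$. Since $f$ is even and $\bar\eta_0\bar\eta_z\equiv\bar\eta_0\bar\eta_{-z}$,
\[
(\bar\eta_0+\bar\eta_{e_i})U_i\equiv2\sum_{z\neq0}\big(f(z-e_i)-f(z+e_i)\big)\bar\eta_0\bar\eta_z\equiv0.
\]
Thus, by \eqref{current} and \eqref{alg},
\begin{equation}\label{Lg2}
\Pi Lg\equiv\sum_i\Big\{\frac{1+\alpha}4(\eta_0-\eta_{e_i})U_i-\frac\alpha2\,\bar\eta_0\bar\eta_{e_i}U_i\Big\}.
\end{equation}

By the Poincar\'e inequality in $B_j$, $U_{i,j}$ is a combination of gradients $\eta_y-\eta_{y+e_{i'}}$ inside $B_j$, with coefficients of $\ell^2$ norm at most $CR_j$. In the decomposition
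\[
\bar\eta_0\bar\eta_{e_i}U_{i,j}=\bar\eta_0\,U_{i,j}\,(\bar\eta_{e_i}-\bar\eta^{R_j}_{e_i})+\bar\eta_0\,\bar\eta^{R_j}_{e_i}\,U_{i,j},
\]
expand the last factor of each term into gradients, using Lemma \ref{lem:flow} for the first. We obtain a sum $\sum\psi_j(A,y,i')\bar\eta_A(\eta_y-\eta_{y+e_{i'}})$ over two-point sets $A\ni0$ and bonds disjoint from $A$. Since $\|q_{R_j}\|_{\ell^2}\le C/R_j$, we have $\sum\psi_j^2\le C\log R_j+C\le Cj$. The site of $A\cup\{y\}$ farthest from the origin in the maximum norm lies in $B_j$, so the $\psi_j$ have disjoint supports. Moreover, $A-y$ determines $(A,y)$ up to two choices. Translating each bond to the origin in \eqref{Lg2}, we conclude that
\[
\Pi Lg\equiv\sum_i(\eta_0-\eta_{e_i})U_i',\qquad\nabla_{0,i}U'_i=0,\qquad\|U'_i\|_{L^2(\nu_\rho)}\le C\sigma_J.
\]

Lemma \ref{lem:laplace} and \eqref{norm} give $\limsup_n\|M^n_T(g,G)\|_{[n]}\le\pp(G)\|g\|_+$. So, by the three parts of Lemma \ref{lem:cor},
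\[
\limsup_{n\to\infty}\nn{\int_0^T\ip{\mu^n_s}{m\cdot\nabla G_s}\,ds}\le\pp(G)\,\sigma_J,
\]
and the left-hand side must vanish. The functions $m\cdot\nabla G$ are dense in $L^2([0,T]\times\R^2)$. By \eqref{hoef} and \eqref{norm}, $\limsup_n\|\int_0^T\ip{\mu^n_s}{G_s}ds\|_{[n]}\le C\|G\|_{L^2([0,T]\times\R^2)}$. Hence $\int_0^T\ip{\mu^n_s}{G_s}ds\simeq0$ for every $G$. By \eqref{tail}, Lemma \ref{lem:no} applies. This completes the proof of Theorem \ref{thm:asep}.

\begin{proof}[Proof of Corollary \ref{cor}]
Consider the constant path $\mu_t=\psi$, with $0\ne\psi\in\mc S$. Since $\ip\psi{m\cdot\nabla\psi^2}=0$,
\[
\mc Q^\lambda(\mu)=\mc Q^0(\mu)+\frac{T\lambda^2}{4\chi d^2}\ip{m\cdot\nabla\psi^2}{(-\mc A)^{-1}m\cdot\nabla\psi^2}.
\]
This is finite and strictly increasing in $\lambda\ge0$, so the functions $\mc Q^\lambda$ are distinct. The corollary follows from the two theorems, applied along subsequences, and from the uniqueness of lower semicontinuous rate functions.
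\end{proof}

\section{Proof of Theorem \ref{thm:add}}\label{sec:add}

As in \cite{GJ13,Zhao}, we compare the additive functional with the density field. Let $\hat\mu^n$ be the field in the fixed frame, $\ip{\hat\mu^n_s}G=a_n^{-1}\sum_x\bar\eta_x(s)G(x/n)$. The estimates of Subsections \ref{sub:pre}--\ref{sub:quad} hold in this frame too. Put $X^{n,\delta}_t=\int_0^t\ip{\hat\mu^n_s}{\kappa_\delta}\,ds$.

\begin{lemma}\label{lem:local}
We have $\displaystyle\limsup_{n\to\infty}\nn{\sup_t|\Gamma^n_t(f)-\tilde f'(\rho)X^{n,\delta}_t|}\le C_f\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $U$ be a local function, possibly depending on $n$, with $|U|\le1$ and not involving the sites of $[z,z+\delta n]$. Apply \eqref{FK2} with $h_{z+y}=\pm\theta\Phi_{\delta n}(y)U/\sqrt{t-s}$ and $\theta=a_n/\sqrt{2\delta}$. Since $\sum_y\Phi_{\delta n}(y)^2\le\delta n$, its right-hand side is at most $b_n$. By Lemma \ref{lem:chain},
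\begin{equation}\label{loc}
\nn{\sup_t\Big|\frac1{\eps_n}\int_0^tU(\eta(s))\big(\bar\eta_z(s)-\bar\eta_z^{\delta n}(s)\big)ds\Big|}\le C\sqrt\delta.
\end{equation}
The same bound holds for averages to the left of $z$.

Since $\tilde f'(\rho)=\sum_z\hat f(\{z\})$, it is enough to consider $f=\bar\eta_A$. If $A=\{z\}$, use \eqref{loc} with $U=1$, the identity $\eps_n^{-1}\bar\eta^{\delta n}_z=c_{\delta n}\ip{\hat\mu^n}{\kappa_\delta(\cdot-z/n)}$, and \eqref{static2}. If $|A|\ge2$, use \eqref{loc} to replace the rightmost variable by its average to the right, and then the leftmost one by its average to the left. What remains is bounded by $C_\delta\eps_n\int_0^T\|\hat\mu^n_s\|_{-k}^2ds\simeq0$.
\end{proof}

\subsection{Finite parameters}
Let $\lambda$ and $v$ be finite. The map
\[
\mc J_\delta(\mu)_t=\tilde f'(\rho)\int_0^tK_\delta\mu_s(-vs)\,ds
\]
is continuous from $\mc E$ to $\mc C([0,T],\R)$. Note that $\ip{\hat\mu^n_s}{\kappa_\delta}=K_\delta\mu^n_s(-v_ns/n)$. So, by Lemma \ref{lem:local}, \eqref{static2} and \eqref{tail}, the $\mc J_\delta(\mu^n)$ are exponentially good approximations of $\Gamma^n(f)$. Next, $|K_\delta\mu_s-\mu_s|\le\sqrt\delta\,\|\partial_u\mu_s\|_{L^2}$. By Proposition \ref{pro:rec}, $\mc J_\delta(\mu)$ therefore converges to $\tilde f'(\rho)\int_0^\cdot\mu_s(-vs)ds$, uniformly on the level sets of $\mc Q^\lambda$. The extended contraction principle \cite[Theorem 4.2.23]{DZ} gives the MDP with good rate function $I_f$.

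Let $\lambda=0$. The paths of finite rate are
\[
\mu_t=\chi\,p_t*\phi-\chi\int_0^tp_{t-s}*\partial_uh_s\,ds,\qquad(\phi,h)\in L^2(\R)\times L^2([0,T]\times\R),
\]
and $2\mc Q^0(\mu)=\chi(\|\phi\|_{L^2}^2+\|h\|_{L^2}^2)$. For this Hilbert norm, the linear functionals $\ip{\mu_s}G$ and $\ip{\mu_{s'}}{G'}$ have inner product $\chi\ip G{p_{|s-s'|}*G'}$. Indeed, in Fourier variables,
\[
e^{-(s+s')y^2/2}+\int_0^{s\wedge s'}y^2e^{-(s+s'-2r)y^2/2}\,dr=e^{-|s-s'|y^2/2}.
\]
Taking translates of $\kappa_\delta$ for $G,G'$, integrating in time and letting $\delta\to0$, we see that the functionals $\Gamma_t$ have Gram kernel \eqref{cov}. Hence $I_f$ is half the squared norm in the reproducing kernel Hilbert space of \eqref{cov}, as claimed.

\subsection{The remaining cases}
By Lemma \ref{lem:local} and \eqref{tail}, it suffices to show that $\sup_t|X^{n,\delta}_t|$ is super-exponentially small for each $\delta$.

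If $\lambda=\infty$ and $v$ is finite, then $\alpha>0$, $\beta<1$ and $\rho=1/2$. Thus $\hat\mu^n=\mu^n$, and Theorem \ref{thm:main}(iii) applies.

Let $|v|=\infty$. In the fixed frame, \eqref{dynkin} holds with $\mc A_nH+(v_n/n)H'$ in place of $\mc A_nH$. So, by \eqref{static2}, \eqref{mart} and \eqref{BG1}, for $H\in\mc S$ and each $t$,
\[
\nn{\int_0^t\ip{\hat\mu^n_s}{H'}\,ds}\le\frac{n(1+\lambda_n)}{|v_n|}\,\pp(H)=\Big(\frac n{|v_n|}+\frac{\eps_n}{|1-2\rho|}\Big)\pp(H)\longrightarrow0.
\]
Take $H'=\kappa_\delta-\kappa_R$. By \eqref{hoef} and \eqref{norm}, the contribution of $\kappa_R$ is asymptotically at most $C\|\kappa_R\|_{L^2}$, which vanishes as $R\to\infty$. Hence $X^{n,\delta}_t\simeq0$ for each $t$. By \eqref{static2}, $\||X^{n,\delta}|_{1/4}\|_{[n]}\le C_\delta$, so also $\sup_t|X^{n,\delta}_t|\simeq0$. We conclude by \eqref{tail}. \qed

\begin{thebibliography}{99}

\bibitem{BG} L. Bertini and G. Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183 (1997).

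\bibitem{CLO} C.-C. Chang, C. Landim and S. Olla. Equilibrium fluctuations of asymmetric simple exclusion processes in dimension $d\ge3$. \emph{Probab. Theory Related Fields} 119 (2001).

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{DE} P. Dupuis and R. S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem{EMY} R. Esposito, R. Marra and H.-T. Yau. Diffusive limit of asymmetric simple exclusion. \emph{Rev. Math. Phys.} 6 (1994).

\bibitem{FG} B. Fehrman and B. Gess. Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift. \emph{Invent. Math.} 234 (2023).

\bibitem{GQ} F. Gao and J. Quastel. Moderate deviations from the hydrodynamic limit of the symmetric exclusion process. \emph{Sci. China Ser. A} 46 (2003).

\bibitem{GJ13} P. Gon\c calves and M. Jara. Scaling limits of additive functionals of interacting particle systems. \emph{Comm. Pure Appl. Math.} 66 (2013).

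\bibitem{GJ14} P. Gon\c calves and M. Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212 (2014).

\bibitem{HKZ} D. Hsu, S. Kakade and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17 (2012).

\bibitem{JLT} M. Jara, C. Landim and K. Tsunoda. Derivation of viscous Burgers equations from weakly asymmetric exclusion processes. arXiv:1902.08016.

\bibitem{JM} M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem{KL} C. Kipnis and C. Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42 (1989).

\bibitem{LOV} C. Landim, S. Olla and S. R. S. Varadhan. On viscosity and fluctuation-dissipation in exclusion processes. \emph{J. Stat. Phys.} 115 (2004).

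\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.} 244 (2004).

\bibitem{LY} C. Landim and H.-T. Yau. Fluctuation-dissipation equation of asymmetric simple exclusion processes. \emph{Probab. Theory Related Fields} 108 (1997).

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mar} M. Mariani. A $\Gamma$-convergence approach to large deviations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018).

\bibitem{Mou} Q. Moulard. Superdiffusive invariance principle for the two-dimensional asymmetric simple exclusion process. arXiv:2610.18847.

\bibitem{QY} J. Quastel and H.-T. Yau. Lattice gases, large deviations, and the incompressible Navier--Stokes equations. \emph{Ann. of Math.} 148 (1998).

\bibitem{XZ} X. Xue and L. Zhao. Moderate deviation principles for the current and the tagged particle in the WASEP. arXiv:2506.03924.

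\bibitem{Zhao} L. Zhao. Moderate deviation principles for the WASEP. arXiv:2405.16151.

\end{thebibliography}

\end{document}
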